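\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\oA}{\overline{\mathcal A}}
\newcommand{\oH}{\overline{\mathcal H}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\oHur}{\overline{\mathrm{Hur}}}
\newcommand{\syz}{_{\mathrm{syz}}}
\newcommand{\azy}{_{\mathrm{azy}}}
\DeclareMathOperator{\ord}{ord}
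\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[$W(E_6)$-covers of the plane and $\mathcal A_6$]{$W(E_6)$-covers of the plane and subvarieties of Kodaira dimension zero in $\mathcal A_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space $\cA_6$ of principally polarized abelian $6$-folds is covered by proper, positive-dimensional subvarieties of Kodaira dimension zero. They come from the Hurwitz space of $W(E_6)$-covers which uniformizes $\cA_6$. We show that this space has positive Kodaira dimension but is not of general type. The main geometric step is that a general $W(E_6)$-cover of the line with $22$ branch points extends to a cover of the plane, branched along a curve with $75$ cusps and $100$ nodes.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\cA_g$ of complex principally polarized abelian varieties is unirational for $g\leq 5$ and of general type for $g\geq 7$. Dittmann, Salvati Manni and Scheithauer \cite{DSS} used the Leech lattice to construct a bicanonical form on $\cA_6$. Wang \cite{W} has recently proved that $\cA_6$ has Kodaira dimension zero, and that it has a minimal model with torsion canonical class and Picard number one.

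Thus a general abelian $6$-fold does not move in a non-trivial family with rational base. The simplest base one can hope for is a variety of Kodaira dimension zero, and the question is whether any such base exists in dimension less than $21=\dim\cA_6$. A conjecture of Lang predicts a positive answer, since it asks for $\cA_6$ to be covered by rational images of abelian varieties. Covering families of this kind are hard to find on Calabi--Yau varieties of Picard number one. For instance, Voisin \cite{V} has shown that a general Calabi--Yau hypersurface is not swept out by abelian varieties of dimension at least two. Our main result is the following:

\begin{theorem}\label{thm:cover}
Through a very general point of $\cA_6$ there passes a subvariety $S$ with
$$\kappa(S)=0 \quad\text{and}\quad 2\leq \dim S\leq 20.$$
\end{theorem}

Throughout, $\kappa$ denotes the Kodaira dimension of a smooth projective model.

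These subvarieties are found by means of curves. Let $\Hur_b$ be the Hurwitz space of covers of $\bP^1$ with monodromy group $W(E_6)$ and $b$ unordered branch points, all local monodromies being reflections. Put $\Hur:=\Hur_{24}$. A construction of Kanev \cite{K1} gives the \emph{Prym-Tyurin map}
$$PT\colon \Hur\longrightarrow \cA_6 .$$
Alexeev, Donagi, Farkas, Izadi and Ortega proved in \cite{ADFIO1} that $PT$ is dominant and generically finite, and in \cite{ADFIO2} they computed the Hodge classes on $\Hur$. They also showed that, on the compactification by twisted covers, the canonical class becomes big after adding a divisor contracted by $PT$ \cite[Theorem 0.2]{ADFIO1}. One might therefore expect $\Hur$ to be of general type. It is not (Remark \ref{rem:stack} compares the two statements):

\begin{theorem}\label{thm:kod}
One has $1\leq \kappa(\Hur)\leq 19$.
\end{theorem}

The varieties $S$ are the images under $PT$ of the fibres of the Iitaka fibration of $\Hur$. We do not determine the exact value of $\kappa(\Hur)$, and we do not prove Lang's conjecture for $\cA_6$.

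The upper bound in Theorem \ref{thm:kod} rests on a structure theorem for covers with two fewer branch points, whose Prym-Tyurin varieties have dimension five.

\begin{theorem}\label{thm:plane}
A general cover in $\Hur_{22}$ is the restriction to a transverse line of a $W(E_6)$-cover of $\bP^2$, branched along a reduced curve of degree $22$ whose singularities are $75$ ordinary cusps and $100$ nodes. In particular, $\Hur_{22}$ is uniruled.
\end{theorem}

Such a cover, with an extra double branch point, is a general element of the boundary divisor $D_{E_6}$ of $\Hur$ which dominates the boundary of $\cA_6$. Rotating the line about the extra point gives rational curves sweeping out $D_{E_6}$. They lead to the following statement.

\begin{theorem}\label{thm:restriction}
No non-zero pluricanonical form on a smooth projective model of $\Hur$ vanishes along $D_{E_6}$.
\end{theorem}

As a by-product we recover Wang's inequality that effective divisors on $\oA_6$ have slope at least $7$. This proof uses no computer calculation, and it obtains the inequality from the geometry of $\Hur$, as proposed in \cite{ADFIO1,ADFIO2}. The results of \cite{W} are not used in this paper.

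The use of a sweeping curve in a boundary divisor follows Farkas and Verra, who bounded the slope of $\oA_6$ from below by $53/10$ in this way \cite{FV1}. Closest to Section \ref{sec:pencil} is their work on $\oM_{16}$ \cite{FV2,FV3}, which builds on the surfaces of Bruno and Verra \cite{BV}. We construct our surfaces in Section \ref{sec:plane} by smoothing a cover branched along eleven double lines. This adapts to $W(E_6)$ the classical degenerations of surfaces to unions of planes and the regeneration of their branch curves, see \cite{CCFM,CLM,MT}. The lower bound in Theorem \ref{thm:kod} is proved in Section \ref{sec:lower}. It combines the formula of \cite{ADFIO2} for the Hodge class $\lambda^{(-5)}$ with one Fourier coefficient computed in \cite{DSS}.

\section{The Hurwitz space and its bicanonical form}\label{sec:prelim}

We collect the facts needed from \cite{ADFIO1,ADFIO2,DSS}. We write $W:=W(E_6)$ and take the lattice $E_6$ positive definite, with roots of norm $2$. The group $W$ has trivial centre and contains $36$ reflections, all conjugate. Two non-proportional roots are \emph{syzygetic} if they are orthogonal and \emph{azygetic} otherwise.

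\subsection{Hurwitz spaces and the divisor $D_{E_6}$}\label{sub:hur}

Let $H_b$ be the space of connected Galois $W$-covers of a fixed $\bP^1$ with $b$ reflection branch points. It is a finite \'etale cover of the complement of the discriminant in $\bP^b=\Sym^b\bP^1$, and it is irreducible by \cite{K2}. We have $\Hur_b=H_b/PGL_2$.

Let $\cD$ be the space of triples $(h,q,s)$, where $h\in H_{22}$, the point $q\in\bP^1$ is not a branch point of $h$, and $s$ is a reflection in the automorphism group of the $W$-torsor lying over $q$. The map $(h,q,s)\mapsto(h,q)$ is finite \'etale of degree $36$. Moving $q$ permutes the reflections transitively, so $\cD$ is irreducible. Inserting near $q$ two branch points with monodromy $s$ identifies $\cD$ with an open part of a divisor in the normalization $\widehat H$ of $\bP^{24}$ in $H_{24}$. The map $\widehat H\to\bP^{24}$ is \'etale along $\cD$. The quotient of $\cD$ by $PGL_2$ gives the boundary divisor $D_{E_6}$.

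\subsection{Admissible covers}

Let $\oH$ be the smooth stack of twisted admissible $W$-covers with $24$ ordered branch points, let $\mathfrak b\colon\oH\to\oM_{0,24}$ be the branch map, and put $\oHur:=\oH/S_{24}$. When two branch points $u_1,u_2$ with monodromies $s_1,s_2$ collide, the order $n$ of $s_1s_2$ is $1$, $2$ or $3$. This gives the divisors $E_0,E\syz,E\azy$ of $\oH$ and their images $D_0,D\syz,D\azy$ in $\oHur$. The divisor $D_{E_6}$ is a component of $D_0$. In each case a local equation $\theta$ of the divisor on $\oH$ satisfies $\theta^n=u_1-u_2$, see \cite[\S2.5]{ADFIO2}.

\begin{lemma}\label{lem:coordinate}
At a general point of any component of $D_0$, $D\syz$ or $D\azy$, a local equation of this divisor on the coarse space of $\oHur$ is $\theta^2$.
\end{lemma}

\begin{proof}
A local equation is the $e$-th root of $(u_1-u_2)^2$, where $e$ is the length of the orbit of the cover under the half twist $(s_1,s_2)\mapsto(s_2,s_2s_1s_2)$. On pairs of reflections this orbit has length $n$. We must check that it does not become shorter modulo conjugation when $n=2,3$.

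The subgroup $W'$ generated by the other $22$ reflections contains $s_1s_2$. The pointwise stabilizer in $W'$ of the fixed space of $s_1s_2$ is generated by reflections, contains $s_1s_2$, and lies in $\langle s_1,s_2\rangle$. Hence it equals $\langle s_1,s_2\rangle$, and $W'=W$. Since $W$ has trivial centre, $e=n$.
\end{proof}

\subsection{The theta series of the Leech lattice}\label{sub:leech}

By \cite[Theorem 4.2]{DSS} there is a Siegel cusp form of degree $6$ and weight $14$,
$$F(\tau)=\sum_T a(T)\,e^{\pi i\,\mathrm{tr}(T\tau)},$$
whose coefficients are supported on even positive definite forms $T$ of minimum at least $4$, and for which
\begin{equation}\label{eq:coefficient}
a\bigl(E_6^\vee(3)\bigr)\neq0 .
\end{equation}
It vanishes to order $2$ along the boundary of the perfect cone compactification $\oA_6$. Writing $d\tau:=\bigwedge_{i\leq j}d\tau_{ij}$, the form $F\cdot(d\tau)^2$ is regular on every smooth projective model of $\cA_6$ \cite[Section 5]{DSS}.

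We fix a smooth projective model $X$ of $\Hur$ which maps to the coarse spaces of both $\oHur$ and $\oA_6$, and we put
$$\omega_0:=PT^*\bigl(F\cdot(d\tau)^2\bigr)\in H^0(X,2K_X).$$

\begin{lemma}\label{lem:contracted}
Let $E\subseteq X$ be a prime divisor along which $\omega_0$ does not vanish. Then $E$ is the strict transform of a divisor of $\Hur$, of $D_{E_6}$, or of a component of $D\syz$ or $D\azy$.
\end{lemma}

\begin{proof}
The variety $\oA_6$ has terminal singularities, see \cite{SB} and \cite[Theorem 1.1]{ASB}. Hence $\omega_0$ vanishes along every divisor whose image in $\oA_6$ has codimension at least two. By \cite[\S2.6]{ADFIO2}, this applies to all divisors exceptional over $\oHur$. By \cite[Theorem 7.17]{ADFIO1}, it applies to all boundary divisors of $\oHur$ other than those listed.
\end{proof}

We shall also use that $D_{E_6}$ maps onto the boundary of $\oA_6$ \cite{ADFIO1}.

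\section{A family of $W(E_6)$-covers of the plane}\label{sec:plane}

In this section we prove Theorem \ref{thm:plane}. We use the same symbol for a line and for a linear form defining it.

\subsection{Eleven lines and eleven roots}\label{sub:lines}

In an orthonormal basis $e_1,\dots,e_6$, consider the vectors
\begin{gather*}
r_1=e_1-e_5,\quad r_2=e_2+e_5,\quad r_3=e_3-e_5,\quad r_4=e_1+e_2,\quad r_5=e_1-e_3,\\
r_6=e_3+e_4,\quad r_7=e_2-e_4,\quad r_8=e_1-e_2,\quad r_9=e_3-e_4,\\
r_{10}=\tfrac12(1,1,1,1,1,\sqrt3),\qquad r_{11}=\tfrac12(-1,-1,-1,-1,1,\sqrt3).
\end{gather*}
They are roots of $E_6$. The first nine reflections $s_i:=s_{r_i}$ generate $W(D_5)$, and all eleven generate $W$.

Choose general points $P_1,\dots,P_5\in\bP^2$ and set
\begin{gather*}
L_1=\overline{P_1P_2},\quad L_2=\overline{P_1P_3},\quad L_3=\overline{P_2P_3},\quad L_4=\overline{P_1P_5},\\
L_5=\overline{P_2P_4},\quad L_6=\overline{P_3P_5},\quad L_7=\overline{P_3P_4}.
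\end{gather*}
Let $L_8,L_9$ be general lines through $P_4$, and $L_{10},L_{11}$ general lines through $P_5$. We attach the root $r_i$ to $L_i$. The roots of the lines through each $P_j$ satisfy a linear relation:
\begin{center}
\begin{tabular}{|c|l|l|}\hline
point & lines, cyclically ordered & relation\\ \hline
$P_1$ & $L_1,L_2,L_4$ & $r_1+r_2=r_4$\\
$P_2$ & $L_1,L_3,L_5$ & $r_3+r_5=r_1$\\
$P_3$ & $L_2,L_3,L_6,L_7$ & $r_2+r_3=r_6+r_7$\\
$P_4$ & $L_5,L_8,L_7,L_9$ & $r_5+r_9=r_7+r_8$\\
$P_5$ & $L_4,L_{10},L_6,L_{11}$ & $r_4+r_6=r_{10}-r_{11}$\\ \hline
\end{tabular}
\end{center}
In each row the $d$ roots form, up to signs, an affine diagram of type $A_{d-1}$ in the given cyclic order. So their reflections are the transpositions $(12),(23),\dots,(d1)$ of a subgroup $S_d\subseteq W$. At a quadruple point, two lines which are not adjacent in the cyclic order are called \emph{opposite}.

The arrangement has $55-2\cdot3-3\cdot6=31$ further intersection points, all double. Nine of them carry azygetic roots, namely the points $L_i\cap L_j$ for
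\begin{equation}\label{eq:azy}
\{i,j\}=\{1,8\},\ \{1,11\},\ \{2,8\},\ \{2,10\},\ \{3,9\},\ \{3,11\},\ \{4,5\},\ \{4,7\},\ \{5,6\}.
\end{equation}
The other $22$ carry syzygetic roots. We call all $36$ intersection points \emph{special} and put
$$f_0:=L_1^2\cdots L_{11}^2\in H^0\bigl(\bP^2,\cO(22)\bigr).$$

\subsection{Local models}\label{sub:local}

We use the standard parameter spaces for covers of small degree, see \cite{CE}. Each is a representation $V$ of a group $G$, with a reduced invariant discriminant $\Delta$:
\begin{itemize}
\item $V=\bC^2$ parametrizes pairs of double covers $w_1^2=a$, $w_2^2=b$. Here $\Delta=ab$ and $G=\bC^*$ acts with weights $\pm1$.
\item $V=\Sym^3\bC^2$ parametrizes binary cubics, with $G=SL_2$.
\item $V=\bC^2\otimes\Sym^2\bC^3$ parametrizes pairs of conics, with $G=SL_2\times SL_3$.
\end{itemize}
Ordering the sheets defines a torsor over $\{\Delta\neq0\}$ under $S_2\times S_2$, $S_3$ and $S_4$ respectively. The group $G\times\bC^*$ has finitely many orbits. Along the orbits of codimension two, $\{\Delta=0\}$ has a transverse node (two pairs of sheets meet) or a transverse cusp (three sheets meet).

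In all three cases $\deg\Delta=\dim V=\dim G+1$, and the general $G$-orbit is a hypersurface. Comparing degrees, we see that the partial derivatives of $\Delta$ are, up to constants, the maximal minors of the infinitesimal action of $\mathfrak g=\mathrm{Lie}(G)$. By the Hilbert--Burch theorem they define a Cohen--Macaulay subscheme $\mathrm{Sing}(\Delta)$ of codimension two.

For each special point $x$ we choose an affine chart centred at $x$, one of the spaces $V$, and a map $u_x\colon\bC^2\to V$, as follows.
\begin{enumerate}
\item[(a)] At a syzygetic double point $L_i\cap L_j$ we take $u_x=(L_i^2,L_j^2)$.
\item[(b)] At an azygetic double point $L_i\cap L_j$ we take the cubic $u_x=w_1w_2(L_iw_1+L_jw_2)$.
\item[(c)] At a triple point we take the surface $Y=\{z_1z_2z_3=0\}\subseteq\bC^3$.
\item[(d)] At a quadruple point we take the surface $Y=\{z_1z_3=z_2z_4=0\}\subseteq\bC^4$.
\end{enumerate}
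In cases (c) and (d) we choose a linear map $\pi\colon\bC^d\to\bC^2$ sending the coordinate axes onto the lines through $x$, in their cyclic order. Then $\ker\pi$ meets $Y$ only at $0$, and $Y$ is a union of $d$ planes, each mapping isomorphically to $\bC^2$. The equations of $Y$, homogenized in the fibre coordinates of $\pi$, define $u_x$.

In every case $\Delta(u_x)$ is a non-zero constant times $\prod_{L_i\ni x}L_i^2$, and $u_x^{-1}(\mathrm{Sing}(\Delta))=\{x\}$. The sheets of the cover defined by $u_x$ are globally labelled, and exactly two of them meet over $L_i\setminus\{x\}$. Matching the transposition of these two sheets with $s_i$ identifies the structure group with $W_x:=\langle s_i:x\in L_i\rangle$.

Let $I_x\subseteq\cO_x$ be the pull-back of the ideal of $\mathrm{Sing}(\Delta)$. The Hilbert--Burch complex stays exact after pull-back:
\begin{equation}\label{eq:HB}
0\longrightarrow\mathfrak g\otimes\cO_x\xrightarrow{\ \cdot u_x\ }V\otimes\cO_x\xrightarrow{\ d\Delta\ }I_x\longrightarrow0 .
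\end{equation}
Thus $I_x$ consists of the first-order variations of the discriminant induced by deformations of $u_x$. Let $\cI\subseteq\cO_{\bP^2}$ be the ideal sheaf with stalks $I_x$ at the special points, and trivial elsewhere.

\begin{lemma}\label{lem:count}
The intersection numbers of $u_x$ with the closures of the nodal and of the cuspidal orbit are $(4,0)$, $(0,3)$, $(0,6)$ and $(4,12)$ in cases \textup{(a)}, \textup{(b)}, \textup{(c)} and \textup{(d)} respectively. Their sum over all special points is $(100,75)$, and $\cI$ has colength $250$.
\end{lemma}

\begin{proof}
Call these numbers $(\nu,\gamma)$. The Cohen--Macaulay scheme $\mathrm{Sing}(\Delta)$ has multiplicity $1$ along the nodal orbit and $2$ along the cuspidal one. Hence $I_x$ has colength $\nu+2\gamma$.

In case (a) there is no cuspidal orbit and $I_x=(L_i^2,L_j^2)$. In case (b) there is no nodal orbit and $I_x=(L_i,L_j)^3$. In case (c) the cubic can be written as $w^3+p_2w+p_3$, with $p_2,p_3$ coprime forms of degrees $2$ and $3$, so $\gamma=6$.

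In case (d) we deform the projective closure of $Y$ to a general quartic del Pezzo surface. So $\nu$ and $\gamma$ count the nodes and cusps of the branch curve of a general projection of that surface. This curve has degree $8$, geometric genus $5$ and class $12$. Hence $\nu+\gamma=16$ and $2\nu+3\gamma=44$.

The totals are $22\cdot4+3\cdot4=100$ and $9\cdot3+2\cdot6+3\cdot12=75$.
\end{proof}

For $g\in I_x$ and a line $L_i$ through $x$, we set
$$\sigma_i:=\bigl(L_i^2\,g/f_0\bigr)\big|_{L_i}.$$
This meromorphic function measures how $f_0+\epsilon g$ smooths the double line $L_i$.

\begin{lemma}\label{lem:local}
The functions $\sigma_i$ have the following properties at $x$.
\begin{enumerate}
\item In case \textup{(a)} they are regular. In case \textup{(b)} they vanish.
\item In case \textup{(c)} they have at most simple poles, and their three polar coefficients are proportional to fixed non-zero constants.
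\item In case \textup{(d)} they are regular, and for two opposite lines their values are proportional to fixed non-zero constants.
\item If $\sigma_i\equiv0$ for all lines through $x$, then the functions $c_i:=(L_i\,g/f_0)|_{L_i}$ are regular. The values $c_i(x)$ satisfy every linear relation that holds among the forms $L_i$ vanishing at $x$.
\end{enumerate}
In fixed coordinates, the constants in \textup{(2)} and \textup{(3)} depend only on the lines through $x$.
\end{lemma}

\begin{proof}
In cases (a) and (b) all claims follow from the description of $I_x$ in the previous proof.

In the other cases $g/f_0=d\Delta(\dot u)/\Delta(u_x)$ for a first-order deformation $\dot u$ of $u_x$. This deforms the equations of $Y$ to
$$z_1z_2z_3=\epsilon a,\qquad\text{respectively}\qquad z_1z_3=\epsilon a,\quad z_2z_4=\epsilon b .$$
Consider the axis lying over $L_i$, away from the origin. There the deformed surface has the form $z'z''=\epsilon e$, where $z',z''$ are the two adjacent coordinates. Moreover $\pi^*L_i=\alpha z'+\beta z''$ modulo $\epsilon$, with constants $\alpha,\beta\neq0$. Up to a unit, the discriminant is therefore $L_i^2-4\alpha\beta\epsilon e$ modulo $\epsilon L_i$. So $\sigma_i$ is the restriction of $-4\alpha\beta e$ to the axis.

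In case (c) we have $e=a/z_k$ on the $k$-th axis. In case (d) we have $e=b$ on the first and third axes, and $e=a$ on the other two. This proves (2) and (3).

Suppose that all $\sigma_i$ vanish. In case (c) this gives $a\in(z_1z_2,z_1z_3,z_2z_3)$. In case (d) it gives $a\in(z_1,z_3)$ and $b\in(z_2,z_4)$ modulo the equations of $Y$. In both cases the deformation of $Y$ is induced by a holomorphic vector field $\xi$ on $\bC^d$. The deformed cover is then $Y$ itself, with the map $\pi+\epsilon\,\pi_*\xi$. Its double line over $L_i$ is displaced by $\pi_*\xi$, so $c_i$ is the restriction of $-2\,dL_i(\pi_*\xi)$ to the axis. All the values $c_i(x)$ are thus obtained by evaluating the $dL_i$ on a single vector, which proves (4).
\end{proof}

\subsection{A vanishing theorem}

\begin{proposition}\label{prop:vanishing}
One has $H^1\bigl(\bP^2,\cI(21)\bigr)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:count} we have $\chi(\cI(21))=253-250=3$. So it suffices to show that $h^0(\cI(21))\leq3$. Let $g\in H^0(\cI(21))$. Then $\sigma_i$ is a rational section of $\cO_{L_i}(1)$. By Lemma \ref{lem:local} it vanishes at the points \eqref{eq:azy} lying on $L_i$, and its only possible poles are simple poles at $P_1$ and $P_2$. We claim that all $\sigma_i$ are zero.

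The section $\sigma_8$ vanishes where $L_8$ meets $L_1$ and $L_2$, so $\sigma_8=0$. As $L_9$ is opposite to $L_8$, the section $\sigma_9$ vanishes at $P_4$. It also vanishes at $L_9\cap L_3$, so $\sigma_9=0$. In the same way $\sigma_{11}=0$, and then $\sigma_{10}=0$.

Next consider the triangle $L_2,L_4,L_6$, with vertices $P_1,P_5,P_3$. The sections $\sigma_2,\sigma_4,\sigma_6$ are scalar multiples of sections with respective divisors
$$(L_2\cap L_8)+(L_2\cap L_{10})-P_1,\qquad (L_4\cap L_5)+(L_4\cap L_7)-P_1,\qquad L_6\cap L_5 .$$
At each vertex, Lemma \ref{lem:local} relates two of the three scalars by a non-zero factor. Suppose that the scalars are not all zero. Going around the triangle, we find that the ratio of $\sigma_2(P_3)$ to the polar coefficient of $\sigma_2$ at $P_1$ has a value determined by the lines other than $L_8$ and $L_9$.

Choose a coordinate $y$ on $L_2$ with $P_1=0$ and $P_3=1$, and let $y_8,y_{10}$ be the two zeros of $\sigma_2$. Then $\sigma_2$ is a multiple of $(y-y_8)(y-y_{10})/y$, and the ratio in question is
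$$\frac{(1-y_8)(1-y_{10})}{y_8\,y_{10}} .$$
This varies when $L_8$ rotates about $P_4$. Since $L_8$ is general, we conclude that $\sigma_2=\sigma_4=\sigma_6=0$.

The same argument applies to the triangle $L_3,L_5,L_7$, with vertices $P_2,P_4,P_3$. The divisors are now
$$(L_3\cap L_{11})+(L_3\cap L_9)-P_2,\qquad (L_5\cap L_4)+(L_5\cap L_6)-P_2,\qquad L_7\cap L_4,$$
and we rotate $L_{11}$ about $P_5$. Hence $\sigma_3=\sigma_5=\sigma_7=0$. It follows that $\sigma_1$ has no pole at $P_1$ or $P_2$. It has two zeros, so $\sigma_1=0$. This proves the claim.

By Lemma \ref{lem:local}(4), each $c_i$ is a regular function on $L_i$, hence a constant. The difference $g/f_0-\sum c_i/L_i$ is a regular section of $\cO_{\bP^2}(-1)$, hence zero. So $g$ is determined by the $c_i$. At each $P_j$, two of the constants determine the others. Using $P_1,\dots,P_5$ in this order, we see that $c_1,c_2,c_3$ determine all the $c_i$.
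\end{proof}

In particular $\cI$ is $22$-regular. Therefore $H^1(\cI(22))=0$, the sheaf $\cI(22)$ is globally generated, and for a line $\ell$ avoiding the special points the map
\begin{equation}\label{eq:surj}
H^0\bigl(\cI(22)\bigr)\longrightarrow H^0\bigl(\cO_\ell(22)\bigr)
\end{equation}
is surjective.

\subsection{Smoothing the double lines}

Write $f_0=e_x\,\Delta(u_x)$ near a special point $x$, with $e_x$ a unit.

\begin{lemma}\label{lem:smoothing}
There is a germ of submanifold $f_0\in\Sigma\subseteq H^0(\cO_{\bP^2}(22))$, with tangent space $H^0(\cI(22))$, having the following property. On a fixed neighbourhood $U_x$ of each special point there is a deformation $u_{x,f}$ of $u_x$, holomorphic in $f\in\Sigma$, such that $f=e_x\,\Delta(u_{x,f})$.
\end{lemma}

\begin{proof}
Let $\cB_x$ be the Banach algebra of power series $\sum a_{ij}y_1^iy_2^j$ at $x$ with $\sum|a_{ij}|\rho^{i+j}<\infty$, where $\rho>0$ is small. Consider the map
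$$\Phi\colon V\otimes\cB_x\longrightarrow\cB_x,\qquad u\longmapsto e_x\,\Delta(u).$$
Its differential at $u_x$ has image $J_x:=I_x\cap\cB_x$, and it has a bounded right inverse $R\colon J_x\to V\otimes\cB_x$. Indeed, $I_x$ contains all monomials of some degree $N$. Choose preimages for these, write each monomial of higher degree as a multiple of one of them, and choose preimages on a finite-dimensional complement.

The map $g\mapsto\Phi(u_x+Rg)$ therefore parametrizes a germ of submanifold $M_x\subseteq\cB_x$ through $f_0$, with normal space $\cO_x/I_x$. Since $H^1(\cI(22))=0$, the restriction map $H^0(\cO(22))\to\prod_x\cB_x$ is transverse to $\prod_xM_x$ at $f_0$. We take for $\Sigma$ the inverse image of $\prod_xM_x$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:plane}.} We first construct a $W$-torsor over $\bP^2\setminus\{f=0\}$ for all $f\in\Sigma$ close to $f_0$. Cover $\bP^2$ by the following open sets:
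\begin{itemize}
\item the sets $U_x$, taken to be small disjoint balls;
\item thin disjoint tubes $T_i$ around the lines $L_i$, from which smaller balls about the special points have been removed;
\item an open set $U_0$ whose closure does not meet the lines.
\end{itemize}
On $U_0$ we take the trivial torsor. On $T_i$ we take the torsor induced, via $\langle s_i\rangle\subseteq W$, from the double cover $w^2=f$ in $\cO(11)$. Over $T_i\cap U_0$ it is trivialized by the branch of $\sqrt f$ close to $\prod L_j$. On $U_x$ we take the torsor induced from the $W_x$-torsor of $u_{x,f}$. Over $U_x\cap U_0$ it is trivialized by continuing the labels of the sheets of $u_x$.

Over $U_x\cap T_i$ all sheets but two remain labelled, and ordering these two amounts to choosing a square root of $\Delta(u_{x,f})$, hence of $f$. So the identification over $U_x\cap T_i\cap U_0$ extends to the whole overlap, and the torsors glue. On a fixed general line $\ell$, the resulting cover has local monodromies $(s_1,s_1,\dots,s_{11},s_{11})$ whenever $f|_\ell$ has distinct roots. These generate $W$, so the cover belongs to $H_{22}$.

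We next determine the singularities of $\{f=0\}$. As $\cI(22)$ is globally generated, \eqref{eq:HB} shows the following for every $y\in U_x$: the derivatives of $u_{x,f}(y)$ along $\Sigma$ at $f_0$, together with $\mathfrak g\cdot u_x(y)$, span $V$. After shrinking, the map $\Sigma\times U_x\to V$ is thus transverse to all orbits. By Sard's theorem the same holds for $u_{x,f}$, for almost all $f\in\Sigma$. Global generation and Sard's theorem also show that $\{f=0\}$ is smooth outside the $U_x$ for almost all $f$. By Lemma \ref{lem:count}, such a curve has exactly $100$ nodes and $75$ cusps, and no other singularities.

Finally, by \eqref{eq:surj} the map $f\mapsto f|_\ell$ is a submersion on $\Sigma$. So the covers in $H_{22}$ which extend as stated form a set of positive measure. This set is constructible, hence it contains a dense Zariski open set. Moving $\ell$ in a pencil gives a rational curve through a general point of $\Hur_{22}$. It is non-constant because two branch points collide along it. \hfill$\Box$

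\section{Pluricanonical forms along the divisor $D_{E_6}$}\label{sec:pencil}

In this section we prove Theorem \ref{thm:restriction} and the upper bound in Theorem \ref{thm:kod}.

\subsection{A sweeping pencil}

Let $h\in H_{22}$ be general and let $q$ be a general point of its base $\ell$. Extend $h$ to a cover of $\bP^2$ branched along $\{f=0\}$, as in Theorem \ref{thm:plane}. Since $\ell$ is transverse to this curve and $q\in\ell$ is general, a line through $q$ which is not transverse meets the curve in one double point and $20$ simple points. The double point is a simple tangency, a node or a cusp. The discriminant of the pencil vanishes there to order $n=1,2,3$ respectively. The number of tangent lines through $q$ is therefore
$$22\cdot21-2\cdot100-3\cdot75=37 .$$

All lines of the pencil share the fibre of the cover over $q$, whose automorphism group we identify with $W$. Each reflection $s\in W$ thus gives a rational curve in $\cD$ through $(h,q,s)$. We call a tangent line \emph{good for $s$} if $s$ and the monodromies at its $20$ simple branch points generate $W$.

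\begin{lemma}\label{lem:good}
There is a reflection $s$ for which at least three tangent lines are good.
\end{lemma}

\begin{proof}
Fix a tangent line. Moving around it performs a half twist on the two colliding branch points, so their monodromies are equal, say to $s_0$. If $W'$ is generated by the other twenty monodromies, then $\langle W',s_0\rangle=W$. So the line is good for every $W'$-conjugate of $s_0$. There are at least two such conjugates, because $s_0$ is not central in $W$. Hence there are at least $74$ good pairs of a line and a reflection, and $74>2\cdot36$.
\end{proof}

\subsection{The leading coefficient of a pluricanonical form}\mbox{}

\medskip
\noindent\emph{Proof of Theorem \ref{thm:restriction}.} Let $0\neq\omega\in H^0(X,mK_X)$ vanish to order $k\geq0$ along $D_{E_6}$. After squaring, we may assume that $m$ is even. Multiply the pull-back of $\omega$ by the $m$-th power of the invariant volume form along the $PGL_2$-orbits. This gives a $PGL_2$-invariant $m$-canonical form $\widetilde\omega$ on $H_{24}$, which has order $k$ along $\cD$.

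Let $z$ be an affine coordinate on $\bP^1$. Near a point of $\cD$ with $q=\infty$, write the branch points as $z=u_1,\dots,u_{22}$ and $1/z=p\pm\sqrt\epsilon$. Then
$$\widetilde\omega=\Psi\cdot(du_1\wedge\dots\wedge du_{22}\wedge dp\wedge d\epsilon)^m .$$
Let $\psi$ be the restriction of $\epsilon^{-k}\Psi$ to $p=\epsilon=0$. Since $m$ is even, $\psi$ is a well-defined non-zero function on the locus $q=\infty$ in $\cD$. Under $z\mapsto cz$, the coordinates $u_i,p,\epsilon$ have weights $1,-1,-2$. So $\psi$ is homogeneous of degree $2k-19m$.

Choose $h$ so general that $\psi(h,\infty,s)\neq0$ for all $36$ reflections, and choose $s$ as in Lemma \ref{lem:good}. Put $q=(0:0:1)$, and for $v\in\bC^2\setminus\{0\}$ parametrize the corresponding line through $q$ by $z\mapsto(v:z)$. Evaluating $\psi$ on the covers of these lines gives a non-zero function $\psi_f(v)$, homogeneous of degree $2k-19m$. It is holomorphic away from the non-transverse lines. We now bound its order at those.

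Consider such a line, of type $n\in\{1,2,3\}$. Write the two colliding points as $u_{1},u_2=a\pm\eta^{n/2}$, so that $\eta$ is a local coordinate on the pencil. Consider a small polydisc with coordinates
$$(a,\eta,u_3,\dots,u_{22},p,\epsilon).$$
The complement of $\{\eta\epsilon=0\}$ maps to $\bP^{24}$, and this map lifts to $H_{24}$. Indeed, the loop about $\epsilon=0$ lifts because the two monodromies near $q$ are equal, and the loop about $\eta=0$ lifts because it does so in the pencil. The lift extends to a holomorphic map from the polydisc to $\widehat H$, hence gives a meromorphic map to $X$.

The pull-back of $\omega$ to the polydisc is therefore holomorphic. The volume form along the orbits can be expressed through the three distinct points $u_{20},u_{21},u_{22}$, so $\widetilde\omega$ is holomorphic as well. Since $du_1\wedge du_2=\pm n\,\eta^{n/2-1}da\wedge d\eta$, the function $\eta^{m(n/2-1)}\Psi$ is holomorphic. It is divisible by $\epsilon^k$.

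If the line is tangent and good for $s$, then $\{\eta=0,\ \epsilon\neq0\}$ also maps into $\cD$. So in this case the same function is divisible by $\eta^k\epsilon^k$. We obtain
\begin{equation}\label{eq:orders}
\ord\psi_f\ \geq\ \begin{cases} m/2+k&\text{at a good tangent line,}\\ m/2&\text{at any other tangent line,}\\ 0&\text{at a line through a node,}\\ -m/2&\text{at a line through a cusp.}\end{cases}
\end{equation}
The orders of $\psi_f$ on the pencil add up to its degree. Therefore
$$2k-19m\ \geq\ \frac m2\,(37-75)+3k\ =\ 3k-19m,$$
and $k=0$. \hfill$\Box$

\begin{proposition}\label{prop:upper}
One has $\kappa(\Hur)\leq19$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the $m$-canonical map of $X$, with $m$ even. By Theorem \ref{thm:restriction}, a homogeneous polynomial in the $m$-canonical forms which vanishes along $D_{E_6}$ vanishes on $X$. So $\varphi(D_{E_6})$ is dense in the image of $\varphi$.

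Since $k=0$, all inequalities in \eqref{eq:orders} are equalities and $\psi_f$ has no other zeros. Thus $\psi_f$ does not depend on $\omega$, up to a scalar. Hence $\varphi$ is constant on the pencils, which give curves sweeping out the $20$-dimensional variety $D_{E_6}$.
\end{proof}

\begin{remark}
Suppose a non-zero Siegel modular form $G$ of degree $6$ had weight $w$ and boundary order $b>w/7$. By Tai's extension theorem \cite[Proposition 5.1]{DSS}, $G^7(d\tau)^w$ would be a regular pluricanonical form vanishing along the boundary. Its pull-back would contradict Theorem \ref{thm:restriction}. This gives the inequality $w\geq7b$ of \cite[Theorem 1.1]{W}.
\end{remark}

\begin{remark}\label{rem:stack}
Divisor classes in \cite{ADFIO1,ADFIO2} are computed on the stack of twisted covers, where $D\syz$ has the local equation $\theta=\sqrt{u_1-u_2}$. By Lemma \ref{lem:coordinate}, its local equation on the underlying variety is $\theta^2$. So the canonical class of the stack contains an additional copy of $D\syz$, which is not contracted by $PT$. For this reason the bigness statement \cite[Theorem 0.2]{ADFIO1} does not imply that $\Hur$ is of general type.
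\end{remark}

\section{The Hodge class and a second pluricanonical form}\label{sec:lower}

We now construct a pluricanonical form on $X$ which is not a scalar multiple of a power of $\omega_0$. The two forms will be distinguished by their orders along one boundary divisor.

\subsection{Divisor classes}

Let $w_1,\dots,w_6$ be the simple reflections of $W$. Consider the admissible cover $\pi\colon\widetilde C\to R_1\cup R_2$ which is \'etale over the node and has local monodromies $(w_1,w_1,\dots,w_6,w_6)$ on each of the two components. Let $E_*\subseteq\oH$ be the union of the $S_{24}$-translates of the boundary divisor containing it. Let $\cU\subseteq\oH$ be obtained by removing the singular locus of the boundary and all boundary divisors other than $E_0$, $E\syz$, $E\azy$ and $E_*$.

On $\cU$, the boundary of $\oM_{0,24}$ pulls back to $B+E_*$, where $B:=E_0+2E\syz+3E\azy$. Denote by $K^{\log}$ the log canonical class of $\cU$. The standard formulas on $\oM_{0,24}$ give
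\begin{equation}\label{eq:psi}
\sum_{j=1}^{24}\psi_j=\frac{44}{23}B+\frac{144}{23}E_*,\qquad K^{\log}=\frac{21}{23}B+\frac{121}{23}E_* .
\end{equation}
Let $\bE$ be the Hodge bundle of the family of Prym-Tyurin varieties, and put $\lambda:=c_1(\bE)$. This is the class $\lambda^{(-5)}$ of \cite{ADFIO2}. One has
\begin{equation}\label{eq:lambda}
\lambda=\frac{11}{46}E_0-\frac1{46}E\syz+\frac7{138}E\azy+\frac{18}{23}E_* .
\end{equation}
The first three coefficients are those of \cite[Theorem 1.1]{ADFIO2}. For the last one, $\lambda$ is a rational combination of the Hodge classes of the quotients of $\widetilde C$ by subgroups of $W$ \cite[\S3.5]{ADFIO2}. By \cite[\S3.3]{ADFIO2}, in each of these classes the coefficients of $E_*$ and $E_0$ are in the ratio $144:44$.

The next divisor extends to $\cU$ the degeneracy locus $\mathfrak M$ of \cite{ADFIO2}.

\begin{lemma}\label{lem:M}
There is an effective $S_{24}$-invariant divisor $M$ on $\cU$, containing no component of $E_*$, such that
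$$M\sim_\bQ\frac1{23}B+\frac{66}{23}E_*-2\lambda .$$
\end{lemma}

\begin{proof}
Put $\mathfrak h:=E_6\otimes\bC$. The fibre of $\bE$ is $(H^0(\omega_{\widetilde C})\otimes\mathfrak h)^W$, see \cite[\S3.4]{ADFIO2}. The squared determinant of a basis of these $\mathfrak h$-valued differentials is $W$-invariant, so it descends to the base curve. At a branch point $z=0$, five components of such a differential are $O(dz)$ and one is $O(dz/\sqrt z)$. So the squared determinant has at most a simple pole there.

Let $\phi\colon\mathcal P\to\cU$ be the universal base curve, with sections $p_1,\dots,p_{24}$. We have obtained a section
$$\Xi\in H^0\Bigl(\mathcal P,\ \omega_\phi^{12}\bigl(\textstyle\sum p_j\bigr)\otimes\phi^*(\det\bE)^{-2}\Bigr).$$

Consider a point of $E_*$, and let $\widetilde C_i$ be the part of $\widetilde C$ over $R_i$. By the local description just given, the rank $6$ bundle $(\pi_*\omega_{\widetilde C_i}\otimes\mathfrak h)^W$ has degree $-6$. Its $H^1$ vanishes, because $\widetilde C_i$ is connected. So it is $\cO(-1)^{\oplus6}$. It follows that the bundle $(\pi_*\omega_{\widetilde C}\otimes\mathfrak h)^W$ is trivial on both components, hence on $R_1\cup R_2$. Thus $\Xi$ vanishes nowhere on this fibre.

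The line bundle containing $\Xi$ has degree $0$ on smooth fibres, so $\dv(\Xi)$ is vertical. It has degree $-10$ on a tail carrying two marked points. Hence
$$\dv(\Xi)=\phi^*M+10\,\mathcal T,$$
where $\mathcal T$ is the pull-back from $\oM_{0,25}$ of the divisor of such tails, and $M$ is effective and disjoint from $E_*$. Restricting to the $24$ sections and adding, we find
$$11\sum\psi_j-48\lambda=24M+20B .$$
Now use \eqref{eq:psi}.
\end{proof}

\subsection{The order of $F$ along $E_*$}

Let $Z$ be the divisor on $\cU$ of the pull-back of $F$, regarded as a section of $(\det\bE)^{14}$. It is effective.

\begin{lemma}\label{lem:nine}
The divisor $Z$ has multiplicity $9$ along $E_*$.
\end{lemma}

\begin{proof}
Let $C\to\bP^1$ be the degree $27$ cover attached to a smooth cover near $E_*$. Its sheets are indexed by an orbit of $27$ minimal vectors $\mu$ of $E_6^\vee$. These generate $E_6^\vee$ and have norm $4/3$.

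Put $\Lambda:=H_1(PT(C),\bZ)\subseteq H_1(C,\bZ)$, and let $D$ be the Kanev correspondence. Then $1-D$ maps $H_1(C,\bZ)$ to $\Lambda$ and acts on $\Lambda$ as multiplication by $6$. The principal polarization satisfies $\langle x,(1-D)c\rangle=x\cdot c$ for $x\in\Lambda$ and $c\in H_1(C,\bZ)$.

The vanishing loop in the base lifts to $27$ vanishing cycles $\gamma_\mu$, whose sum is zero in homology. The correspondence $D$ sends $\gamma_\mu$ to the sum of the ten $\gamma_\nu$ with $(\mu,\nu)=-2/3$. The other $\nu\neq\mu$ have $(\mu,\nu)=1/3$. Therefore $(1-D)\gamma_\mu=j(\mu)$, where
$$j\colon E_6^\vee\longrightarrow\Lambda,\qquad j(y):=\sum_\nu(y,\nu)\gamma_\nu .$$

Let $r$ be a simple root. Join two branch points with monodromy $s_r$, one on each side, by a path crossing the vanishing loop once. Its lifts to two sheets $\nu$ and $\nu-r$ form a cycle $c_r$ with $c_r\cdot j(y)=\pm(y,r)$. The simple roots form a basis of the lattice dual to $E_6^\vee$. Hence $j$ embeds $E_6^\vee$ as a primitive Lagrangian sublattice of $\Lambda$.

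Let $\theta$ be a local equation of $E_*$. By the Picard--Lefschetz formula, the logarithm of the monodromy on $\Lambda$ is, up to sign,
$$x\longmapsto\frac16\sum_\mu\langle x,j(\mu)\rangle\, j(\mu).$$
So the period matrix has the form
$$\tau=\frac{\log\theta}{2\pi i}\cdot\frac16\sum_\mu\mu\otimes\mu+\text{(holomorphic)} .$$
The Fourier indices $T$ are now forms on $E_6^\vee$. If $a(T)\neq0$, the term $e^{\pi i\,\mathrm{tr}(T\tau)}$ has order
$$\frac1{12}\sum_\mu T(\mu,\mu)\ \geq\ \frac{27\cdot4}{12}=9$$
in $\theta$. Equality means that $T(\mu,\mu)=4$ for all $\mu$. The lattice $E_6^\vee$ is perfect, so this happens only for $T=E_6^\vee(3)$. The claim follows from \eqref{eq:coefficient}.
\end{proof}

\subsection{The Iitaka fibration of $\Hur$}\mbox{}

\medskip
\noindent\emph{Proof of Theorem \ref{thm:kod}.} By Proposition \ref{prop:upper}, it remains to show that $\kappa(X)\geq1$. Consider the $S_{24}$-invariant divisor
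$$\Gamma:=Z+M-2E_0+2E\syz+2E\azy-7E_* .$$
Since $Z\sim14\lambda$, Lemma \ref{lem:M} and \eqref{eq:lambda} give
$$\Gamma\sim_\bQ\frac{21}{23}E_0+\frac{42}{23}E\syz+\frac{63}{23}E\azy+\frac{121}{23}E_*=K^{\log}.$$

As a section of $2K^{\log}$, the form $\omega_0$ has divisor $Z+2J$. Here $J\geq0$ is the divisor of the determinant of the logarithmic Kodaira--Spencer map $\Sym^2\bE\to\Omega^1_{\cU}(\log)$. So there are an integer $N>0$ and a rational function $t$ on $\cU$ with
$$\dv(t)=N\,(2\Gamma-Z-2J).$$
Replacing $t$ by the product of its $S_{24}$-translates, we may assume that $t\in\bC(\Hur)$. By Lemmas \ref{lem:M} and \ref{lem:nine},
$$\ord_{E_*}(t)\leq N\bigl(2(9-7)-9\bigr)<0 .$$
Hence $t$ is not constant.

We claim that the $2N$-canonical form $t\,\omega_0^N$ is regular along every divisor listed in Lemma \ref{lem:contracted}. As a section of $2NK^{\log}$ it has divisor $2N\Gamma$. This settles the interior divisors, since $\Gamma$ is effective there and ordering the branch points is unramified in codimension one.

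Along $E\syz$ and $E\azy$ the multiplicity of $\Gamma$ is at least $2$. Next, $D_{E_6}$ maps to the boundary of $\oA_6$, along which $F$ vanishes to order $2$. By Lemma \ref{lem:coordinate}, $Z$ has multiplicity at least $4$ along the components of $E_0$ lying over $D_{E_6}$. So $\Gamma$ has multiplicity at least $2$ there as well. Applying Lemma \ref{lem:coordinate} again, we see that $t\,\omega_0^N$ vanishes as a logarithmic form to order at least $2N$ along the corresponding divisors of $X$. This is exactly the condition for it to be regular, and the claim follows.

By Lemma \ref{lem:contracted}, every pole of $t\,\omega_0^N$ on $X$ is therefore a zero of $\omega_0$. For $N'\gg0$, both $\omega_0^{N'}$ and $t\,\omega_0^{N'}$ belong to $H^0(X,2N'K_X)$. They are linearly independent, so $\kappa(X)\geq1$. \hfill$\Box$

\medskip
\noindent\emph{Proof of Theorem \ref{thm:cover}.} Let $\Phi$ be a very general fibre of the Iitaka fibration of $X$. Then $\kappa(\Phi)=0$, and $\dim\Phi=21-\kappa(X)$ lies between $2$ and $20$ by Theorem \ref{thm:kod}. Let $S$ be the closure of $PT(\Phi)$ in $\cA_6$. The map $PT$ is dominant and generically finite. So $S$ passes through a very general point, and $\Phi\dashrightarrow S$ is generically finite. Hence $\dim S=\dim\Phi$ and $\kappa(S)\leq0$.

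As $\Phi$ varies, the varieties $S$ form a family whose total space is generically finite over $\cA_6$. The form $F\cdot(d\tau)^2$ pulls back to a non-zero bicanonical form on a smooth projective model of this total space. By adjunction it restricts to a non-zero bicanonical form on a general fibre. Therefore $\kappa(S)=0$. \hfill$\Box$

\end{document}
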